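\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\theoremheaderfont{\normalfont\bfseries}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\nopagebreak\par\hspace*{\fill}$\square$\par\vskip2mm}
\def\sdim{\operatorname{sdim}}
\def\Um{\operatorname{Um}}
\def\Row{\operatorname{Row}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Dividing first rows of unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Kallen has shown that, in a suitable range, the first rows of
unimodular two by $n$ matrices define a subgroup of his group of orbits.
We give a simpler proof under the same hypotheses.
It joins two matrices by a line and finds the quotient of their first rows
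at a third point of that line.
\end{abstract}

\section{The subgroup}
Let $A$ be a commutative ring of stable range dimension at most $2n-5$.
In particular $n\geq3$. Forgetting the second row of a matrix gives a map
$$\Row_1:\Um_{2,n}(A)/E_n(A)\to\Um_n(A)/E_n(A).$$
Van der Kallen proved in \cite[Theorem 4.11]{vdk euler} that its image is a
subgroup. Our aim is to get this straight from the relation that defines the
target group. The new step is lemma~\ref{minors}: along a suitable line of
matrices, unimodularity is governed by a single linear polynomial.

\section{The background}
A matrix over $A$ is \emph{unimodular} when it is right invertible. We write
$\Um_n(A)$ for the unimodular rows of length $n$ and $\Um_{2,n}(A)$ for the
unimodular two by $n$ matrices. On both sets $E_n(A)$ acts through
\emph{column operations}, which add a multiple of one column to another.
A two by $n$ matrix is unimodular exactly when its two by two minors generate
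$A$, since surjectivity of $A^n\to A^2$ can be tested modulo maximal ideals.
The two by two identity matrix is called $I$.

\subsection{The stable range condition}
The inequality $\sdim A\leq d$ means that for $k>d$ and
$(c_1,\ldots,c_k,c)\in\Um_{k+1}(A)$ one can make $(c_1,\ldots,c_k)$ unimodular
by adding multiples of $c$ to its entries. See \cite[1.2]{vdk module} and
\cite[Theorem 1]{vas}. By Bass \cite{bass} a noetherian ring of Krull
dimension $d$ has $\sdim A\leq d$.
We use our hypothesis $\sdim A\leq 2n-5$ in the following form.
\begin{itemize}
\item[SR] A row of length $2n-4$ that is unimodular modulo an ideal $K$ is
congruent modulo $K$ to a unimodular row.
\end{itemize}
Indeed such a row becomes unimodular when a suitable $c\in K$ is appended.

\subsection{The group law}
Let $[a_1,\ldots,a_n]$ denote the orbit of a unimodular row.
The group structure in question is that of \cite[Theorem 4.1]{vdk module}.
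For $n\geq3$ and $\sdim A\leq2n-4$ that theorem identifies $\Um_n(A)/E_n(A)$
with the abelian group generated by the orbits, subject to the following
relation between unimodular rows. We keep the name it has in \cite{vdk euler}.
\begin{itemize}
\item[MS5] If $r(1+q)\equiv q$ modulo $Aa_2+\cdots+Aa_n$, then
$$[r,a_2,\ldots,a_n]\,[1+q,a_2,\ldots,a_n]=[q,a_2,\ldots,a_n].$$
\end{itemize}
Apart from SR and this description of the group, our proof quotes nothing.

\subsection{The earlier proofs}
Bhatwadekar and Raja Sridharan \cite{BS1} met the subgroup as the kernel of a
homomorphism to an Euler class group, for noetherian $\mathbb Q$-algebras of
dimension $n-1$. In \cite{BS2} they extended the homomorphism to a wider
range, for regular rings containing an infinite field.
The only proof we know of in full generality is the one in \cite{vdk euler}.

That proof begins by moving two matrices into a common shape. It then
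normalizes a trace, writes down a candidate for their product, and checks by
cases that the candidate is unimodular. To recognize its first row one first
derives a further relation, called MS3, in the group. Inverses take a second
argument. It depends on the parity of $n$, and it combines a formula for the
inverse of an orbit with the lemma of Swan--Towber, Krusemeyer and Suslin on
completing $(a^2,b,c)$.

We keep only the opening move, which we prove as lemma~\ref{line}.
Everything after it is replaced by lemma~\ref{minors}. As MS5 describes a
quotient, products and inverses are dealt with at once.

\section{The line through two matrices}
Call an operation on a two by $n$ matrix \emph{harmless} if it is a column
operation or if it adds a multiple of the first row to the second.
Harmless operations preserve unimodularity and the orbit of the first row.

The next lemma and its method are van der Kallen's. Up to signs it is an
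intermediate stage in the proof of \cite[Lemma 4.5]{vdk euler}, and he
attributes to Vaserstein the device of applying the stable range condition
to two rows jointly. Sharma \cite{sharma} gives a version for more rows,
without the condition on $Y$.

\begin{lemma}\label{line}
Let $\sdim A\leq2n-5$. By harmless operations any $M,N\in\Um_{2,n}(A)$ can be
brought into the form
$$M=\mat{X&Y},\qquad N=\mat{X+I&Y},$$
where $X$ is two by two and the entries of $Y$ generate $A$.
\end{lemma}
\paragraph{Proof}
Write $M=\mat{X&Y}$ and $N=\mat{X'&Y'}$ with $X$, $X'$ two by two.
Given $i\in\{1,2\}$, one can make the $(i,i)$ entry of $N-M$ equal to one as
follows. Let $K$, $K'$ be the ideals generated by the $i$-th rows of $X$, $X'$.
The $i$-th row of $\mat{Y&Y'}$ has length $2n-4$. It is unimodular modulo $K$
and modulo $K'$, hence modulo $KK'$. So by SR we can make it unimodular by
adding, within $M$ and within $N$, multiples of the first two columns to the
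others. After that, adding multiples of those other columns to column $i$
lets us give the $(i,i)$ entry of $N-M$ any value.

Do this for $i=1$. Clear the $(2,1)$ entry of $N-M$ by applying the same
harmless row operation to $M$ and $N$. Then do it for $i=2$, which leaves the
first columns alone. At this point
$$N-M=\mat{1&*&*&\cdots&*\\0&1&*&\cdots&*}.$$
Column operations reduce this matrix to $\mat{I&0}$. Applying them to both
$M$ and $N$ we get $X'=X+I$ and $Y'=Y$.

Finally put $\delta=\det(X)\det(X+I)$. Both $X$ and $X+I$ are invertible
modulo the entries of $Y$, so these $2n-4$ entries form a row that is
unimodular modulo $\delta$. By SR there is a matrix $C$ such that the entries
of $Y+\delta C$ generate $A$. By Cramer's rule the columns of $\delta C$ lie
in the column span of $X$ and in that of $X+I$. So column operations replace
$Y$ with $Y+\delta C$ in both matrices.\qed

The two matrices are now the points $t=0$ and $t=1$ of the line
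$$M_t=\mat{X+tI&Y}=
\mat{a_1+t&a_2&a_3&\cdots&a_n\\ b_1&b_2+t&b_3&\cdots&b_n},\qquad t\in A.$$
Let $D(t)$ be the ideal generated by the two by two minors of $M_t$.

\begin{lemma}\label{minors}
If the entries of $Y$ generate $A$, there are an element $q$ and an ideal $J$
of $A$ such that
$$D(t)=J+A(t+q)\qquad\text{for all }t\in A.$$
\end{lemma}
\paragraph{Proof}
For $j\geq3$ the minors that column $j$ forms with the first two columns are
$$b_jt+(a_1b_j-a_jb_1)\qquad\text{and}\qquad -a_jt+(a_2b_j-a_jb_2).$$
Up to sign, the coefficients of $t$ run through the entries of $Y$. So some
$A$-linear combination of these polynomials in $t$ has the form $t+q$, and
$t+q\in D(t)$ for all $t\in A$. Put $J=D(-q)$. As $M_t$ and $M_{-q}$ agree
modulo $t+q$, we have $D(t)=D(t)+A(t+q)=J+A(t+q)$.\qed

\begin{remark}
The family $\mat{X+tI&Y}$ is familiar from the controllability test of Popov,
Belevitch and Hautus \cite{hautus}, which asks for the values of $t$ where
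its rank drops. We use no results from that theory.
\end{remark}

\section{The quotient of two first rows}
In the situation of lemma~\ref{minors}, the matrix $M_t$ is unimodular exactly
when $t+q$ is a unit modulo $J$. It remains to divide one unit by another.

\begin{theorem}[van der Kallen]
Let $A$ be a commutative ring which is noetherian of Krull dimension $d$, or
more generally has $\sdim A\leq d$. Assume $d\leq2n-5$. Then the orbits of the
first rows of matrices in $\Um_{2,n}(A)$ form a subgroup of
$\Um_n(A)/E_n(A)$.
\end{theorem}
\paragraph{Proof}
These orbits make up the image of $\Row_1$, which is not empty as $\mat{I&0}$
is unimodular. Given $\alpha$, $\beta$ in the image, we must show that
$\alpha\beta^{-1}$ is in it too. By lemma~\ref{line} we may represent
$\alpha$, $\beta$ by the first rows of unimodular points $M_0$, $M_1$ of a
line to which lemma~\ref{minors} applies. Take $q$ and $J$ from that lemma.

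Put $\mathfrak a=Aa_2+\cdots+Aa_n$. The first row of $M_{-a_1}$ vanishes
modulo $\mathfrak a$, so
$$J+A(q-a_1)=D(-a_1)\subseteq\mathfrak a.$$
Thus $J\subseteq\mathfrak a$ and $a_1\equiv q\bmod\mathfrak a$. By this
congruence, column operations take the first row of any $M_t$ to
$(t+q,a_2,\ldots,a_n)$. In particular
$$\alpha=[q,a_2,\ldots,a_n],\qquad\beta=[1+q,a_2,\ldots,a_n].$$

Since $D(0)=D(1)=A$, both $q$ and $1+q$ are units modulo $J$. Choose $r\in A$
with $r(1+q)\equiv q\bmod J$. Then $r$ is a unit modulo $J$ as well, so
$D(r-q)=J+Ar=A$ and $M_{r-q}$ is unimodular. The orbit of its first row is
$[r,a_2,\ldots,a_n]$. As $J\subseteq\mathfrak a$, relation MS5 says that this
orbit is $\alpha\beta^{-1}$.\qed

\end{document}
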